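\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\dm}{\,d\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Supercritical equations on the sphere]{Infinitely many solutions to supercritical Yamabe-type equations on the sphere in a dimension-free range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Yamabe-type equation
\[
-\Delta u+\lambda u=|u|^{p-1}u\quad\text{on }\Sp^n,
\]
where $n\ge3$ and $\lambda>0$. The known theorems giving infinitely many sign-changing solutions require $p$ to be subcritical in the directions normal to the focal sets of an isoparametric function. This restricts $p$ to an interval of length $O(1/n)$.

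We prove that there are infinitely many classical sign-changing solutions for every $n\geq3$, every $\lambda>0$ and every $p\in(1,5)\setminus\{3\}$. They consist of many thin cells of alternating sign, lined up along the product of a torus and a sphere. No uniqueness or non-degeneracy of the limit profile is assumed. For the cubic equation we obtain infinitely many solutions from rings of four-dimensional bubbles, except in the single case $(n,\lambda)=(6,7)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the multiplicity of classical solutions of
\begin{equation}\label{eq}
-\Delta u+\lambda u=|u|^{p-1}u\quad\text{on }\Sp^n,
\end{equation}
where $\Sp^n$ is the round unit sphere, $n\ge3$, $\lambda>0$ and $p>1$. Throughout we write
\[
\sigma=\frac{2(p+1)}{p-1},
\]
so that $p$ is subcritical in dimension $N$ exactly when $N<\sigma$.

For $p<\frac{n+2}{n-2}$, the standard theory of even functionals gives infinitely many solutions. For $p=\frac{n+2}{n-2}$ and $\lambda=\frac{n(n-2)}4$, \eqref{eq} is the Yamabe equation. Infinitely many sign-changing solutions were found by Ding \cite{D} by means of symmetries, and by del Pino, Musso, Pacard and Pistoia \cite{DMPP} by gluing bubbles; see also \cite{CF}. Supercritical exponents arise in the study of isolated singularities of the Lane--Emden equation, see \cite{BV}.

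In the supercritical case the usual strategy is to recover compactness from symmetry \cite{HV,CP}. Consider an isoparametric family of hypersurfaces in $\Sp^n$, and let $N_0$ be the larger of the codimensions of its two focal submanifolds. If
\begin{equation}\label{iso}
\sigma>N_0,\qquad\text{that is,}\qquad p<\frac{N_0+2}{N_0-2},
\end{equation}
then \eqref{eq} has a sign-changing solution by Henry \cite{H}. Fern\'andez, Palmas and Petean \cite[Theorem 1.4]{FPP} proved that, under \eqref{iso} and for every $\lambda>0$, there is a sequence of sign-changing solutions which is unbounded in $L^\infty$. Their proof uses subcriticality at both focal submanifolds, which is why the larger codimension appears. Extensions to other manifolds are given in \cite{JBP,JB}, and continua of such solutions are studied in \cite{S}.

Condition \eqref{iso} allows every $p$ when $n\in\{3,4,5,7\}$, but it deteriorates as the dimension grows. By the structure theory of isoparametric hypersurfaces \cite{CR}, one always has $N_0\ge\frac{n+5}6$. For even $n\ge6$ the best possible choice gives
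\[
p<\frac{n+6}{n-2},
\]
which excludes the cubic equation. Beyond \eqref{iso}, Dancer, Guo and Wei \cite{DGW} found infinitely many positive axially symmetric solutions below the Joseph--Lundgren exponent, but only for the special value $\lambda=\frac2{p-1}(n-1-\frac2{p-1})$, at which an explicit singular solution exists. To our knowledge, it has been open whether there is even one exponent $p>1$ for which \eqref{eq} has infinitely many solutions for all $n$ and $\lambda$.

Our main result gives a whole range of such exponents.

\begin{Thm}\label{th1}
Let $n\ge3$, $\lambda>0$ and $1<p<5$, with $(n,p,\lambda)\ne(6,3,7)$. Then \eqref{eq} has a sequence of classical solutions which is unbounded in $L^\infty(\Sp^n)$. If $p\neq3$, these solutions can be chosen to change sign.
\end{Thm}

\begin{Rem}
For $p=3$ we also get sign-changing solutions if $n\le5$, if $n=6$ and $\lambda<7$, or if $n\ge7$ and $\lambda<3n-10$. In the other cubic cases our solutions are positive. We prove nothing for $p\geq5$ or for the triple $(6,3,7)$, and we do not claim that these restrictions are necessary.
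\end{Rem}

\begin{Cor}\label{cor}
Let $N\ge4$ and $\frac N{N-2}<p<5$. Then $-\Delta v=|v|^{p-1}v$ has infinitely many sign-changing classical solutions in $\R^N\setminus\{0\}$ of the form $v=|x|^{-\frac2{p-1}}u(x/|x|)$.
\end{Cor}

We now describe the construction. Let $j\ge2$, $m\ge0$ and $l\ge2$ be integers with $n+1=2j+m+l$, and put $d=j+m$. Write the points of $\Sp^n$ as $(z,x',x'')\in\C^j\times\R^m\times\R^l$, and set
\[
b=(r,x',s)=(|z_1|,\dots,|z_j|,x',|x''|),\qquad \Theta=\arg(z_1\cdots z_j).
\]
Off a null set, $b$ ranges over $B=\{(r,x',s)\in\Sp^d: r_i>0,\ s>0\}$. For a function $u=u(b,\Theta)$ we have
\begin{equation}\label{red}
|\nabla u|^2=|\nabla_Bu|^2+q\,u_\Theta^2,\qquad \int_{\Sp^n}u=C\int_B\int_0^{2\pi}u\,a\,d\Theta\,db,
\end{equation}
where
\[
a=r_1\cdots r_j\,s^{l-1},\qquad q=|\nabla\Theta|^2=\sum_{i=1}^jr_i^{-2}\ge4.
\]
Also $\Delta\Theta=0$. Let $K$ be the group generated by the permutations of $r_1,\dots,r_j$ and by $O(m)$. For a positive integer $k$, define
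\[
H_k=\Big\{u=u(b,\Theta)\in H^1(\Sp^n):\ u\text{ is $K$-invariant},\ \ u(b,-\Theta)=u\big(b,\Theta+\tfrac\pi k\big)=-u(b,\Theta)\Big\}.
\]
The fixed set of $K$ in $B$ is the geodesic
\[
b(t)=\Big(\frac{\sin t}{\sqrt j},\dots,\frac{\sin t}{\sqrt j},0,\cos t\Big),\qquad 0<t<\frac\pi2 .
\]

After a dilation by $k$ about $b(t)$, the cell $\{0<\Theta<\pi/k\}$ becomes the slab $\Sigma=\R^d\times(0,\pi)$, with coordinates $(y,\zeta)$. Up to a further scaling, the limit problem is
\begin{equation}\label{slab}
-\Delta w=|w|^{p-1}w\ \text{ in }\Sigma,\qquad w\in H^1_0(\Sigma).
\end{equation}
We need the following standard consequence of concentration-compactness and of Schwarz symmetrization in $y$.

\begin{Lem}[\cite{L}]\label{lemlions}
Suppose $\sigma>d+1$. Then the infimum of $\int_\Sigma|\nabla w|^2$ over $\{w\in H^1_0(\Sigma):\int_\Sigma|w|^{p+1}=1\}$ is positive, and it is attained by a function which is radial in $y$. Every minimizing sequence has a subsequence that converges in $H^1_0(\Sigma)$ after translations in $y$.
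\end{Lem}

The multiples of minimizers that solve \eqref{slab} are called ground states. They are the nontrivial solutions of least energy, and we denote this energy by $E$. A ground state placed at $b(t)$ carries the energy
\begin{equation}\label{e}
e(t)=E\,a(b(t))\,q(b(t))^{\beta/2}=C(\sin t)^{j-\beta}(\cos t)^{l-1},\qquad \beta:=\sigma-d .
\end{equation}
Problem \eqref{slab} is subcritical only if $\beta>1$. With a single circle, $j=1$, the function $e$ would therefore be monotone. The point of sharing the oscillation among $j>\beta$ circles is that $e$ then has exactly one critical point $t_0$, a strict maximum, given by
\[
\tan^2t_0=\frac{j-\beta}{l-1}.
\]
The remaining dimensions are absorbed by $\R^l$, whatever their number. The bound $p<5$ comes from $\sigma>d+1\ge3$.

Theorem \ref{th1} will follow from the next two results.

\begin{Thm}\label{th2}
Let $\lambda>0$, let $j,m,l$ be as above, and assume $1<\beta<j$. Then for every large integer $k$, equation \eqref{eq} has a classical sign-changing solution $u_k\in H_k$ with
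\[
\int_{\Sp^n}|u_k|^{p+1}=(C+o(1))k^\beta,\qquad C>0.
\]
Moreover, $k^{-\frac2{p-1}}u_k\to0$ uniformly outside each neighbourhood of $\{b=b(t_0)\}\cong\mathbb T^j\times\Sp^{l-1}$.
\end{Thm}

When $p=3$, no choice of $j$ and $m$ gives $1<\beta<j$. We then use a four-dimensional quotient, on which the equation is critical.

\begin{Thm}\label{th3}
Let $p=3$, $\lambda>0$, $l_1\in\{1,2\}$ and $n\ge5+l_1$. Assume
\[
h:=\lambda-2-\frac{(l_1+4)(n-4)}2\ne0 .
\]
Then for every large integer $k$, equation \eqref{eq} has a smooth solution $u_k$ with $\int_{\Sp^n}u_k^4=(C+o(1))k$, where $C>0$. This solution changes sign if $h<0$ and is positive if $h>0$.
\end{Thm}

\begin{Rem}
Using the number of peaks as the large parameter of a fixed equation is an idea of Wei and Yan \cite{WY}, who applied it at higher critical exponents in \cite{WY2}. The rings in Theorem \ref{th3} are modelled on those of Chen, Wei and Yan \cite{CWY} and, in dimension four, of V\'etois and Wang \cite{VW}.

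In Theorem \ref{th2} we do not have non-degeneracy of the ground states of \eqref{slab}, so we argue variationally. We truncate the nonlinearity in the spirit of del Pino and Felmer \cite{DF}, and we work near the whole compact set of ground states, as Byeon and Jeanjean \cite{BJ} do. For Schr\"odinger equations, concentration at a maximum without non-degeneracy goes back to \cite{DF2,BT}.
\end{Rem}

Section 2 sets up the truncated problem and proves the gradient estimates. Section 3 proves Theorem \ref{th2} and deduces Theorem \ref{th1}. The cubic equation is treated in Section 4. The expansions for the bubbles and two facts about the slab are collected in the appendix.

\section{The truncated problem}

In this section and the next, the assumptions of Theorem \ref{th2} hold. We put $\e=1/k$, $\zeta=k\Theta$ and $u=\e^{-2/(p-1)}v$. Then \eqref{eq} becomes
\begin{equation}\label{eqv}
-\e^2\Delta v+\e^2\lambda v=|v|^{p-1}v .
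\end{equation}
An element of $H_k$ is determined by its restriction to $0<\zeta<\pi$, and it vanishes for $\zeta=0,\pi$. On $H_k$ we use the norm
\[
\|v\|^2=\int\big(\e^2|\nabla_Bv|^2+qv_\zeta^2+\e^2\lambda v^2\big)\dm,\qquad d\mathfrak m=\e^{-d}a\,db\,d\zeta\ \text{ on }B\times(0,\pi).
\]
Since $q\ge4$, the Poincar\'e inequality in $\zeta$ gives
\begin{equation}\label{poin}
\|v\|^2\ge4\int v^2\dm .
\end{equation}

Let $(t,y')\in\R\times\R^{d-1}$ be Fermi coordinates along the great circle $b(t)$. The field $\partial_t$ is a Killing field of $\Sp^d$. The group $K$ acts orthogonally on $y'$ and fixes only $y'=0$. Set $T_\rho=\{|t-t_0|<\rho,\ |y'|<\rho\}$, and fix $\rho>0$ with $\overline{T_{4\rho}}\subset B$. Below, $\tau$ always satisfies $|\tau-t_0|\le\rho/2$, and $a(\tau)$, $q(\tau)$ denote the values at $b(\tau)$.

Write $y=(y_1,y')$, and let $Y$ be the space of $K$-invariant functions in $H_0^1(\Sigma)$. For $U\in Y$ define
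\[
\|U\|_\tau^2=a(\tau)\int_\Sigma\big(|\nabla_yU|^2+q(\tau)U_\zeta^2\big),\qquad I_\tau(U)=\frac12\|U\|_\tau^2-\frac{a(\tau)}{p+1}\int_\Sigma|U|^{p+1}.
\]
The scaling $w\mapsto w_\tau=q(\tau)^{\frac1{p-1}}w(\sqrt{q(\tau)}\,y,\zeta)$ maps the solutions of \eqref{slab} in $Y$ onto the critical points of $I_\tau$, and multiplies the energy by $e(\tau)/E$. If $w$ is a ground state, then $w_\tau$ is extremal for the corresponding Sobolev inequality, and $\|w_\tau\|_\tau^2=a(\tau)\int|w_\tau|^{p+1}=\sigma e(\tau)$. Hence
\begin{equation}\label{sob}
a(\tau)\int_\Sigma|U|^{p+1}\le\|U\|_\tau^2\qquad\text{whenever }\|U\|^2_\tau\le\sigma e(\tau).
\end{equation}

Let $\mathcal K$ be the set of ground states $w\in Y$ with $\int_\Sigma\sgn(y_1)w^2=0$. By Lemma \ref{lemb1}, it is nonempty, compact in $Y$ and bounded in $L^\infty$. Fix $M$ with $M\ge2+2\|w_\tau\|_\infty$ for all $w\in\mathcal K$ and all $\tau$.

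Choose a smooth $K$-invariant function $\Lambda(b)\ge\frac1{p+1}$ which equals $M^{p-1}$ on $T_{2\rho}$ and $\frac1{p+1}$ outside $T_{3\rho}$. Define
\[
f(b,v)=\min\{|v|^{p-1},\Lambda(b)\}\,v,\qquad F(b,v)=\int_0^vf(b,\cdot),\qquad J_\e(v)=\frac12\|v\|^2-\int F(b,v)\dm .
\]
The function $f$ is odd and globally Lipschitz in $v$. Thus $\nabla J_\e$ is Lipschitz on $H_k$. By \eqref{red} and symmetry, $\bar v=v-\nabla J_\e(v)$ is the solution of
\begin{equation}\label{grad}
-\e^2\Delta\bar v+\e^2\lambda\bar v=f(b,v)\quad\text{on }\Sp^n .
\end{equation}
In particular, $\nabla J_\e$ is a compact perturbation of the identity, and critical points of $J_\e$ are of class $C^2$.

Since $\sigma>d+1$, the Sobolev inequality on the rescaled set $T_{3\rho}\times(0,\pi)$ holds with a constant independent of $\e$. Together with \eqref{poin}, it gives $\kappa_0>0$ such that
\begin{equation}\label{small}
\int F(b,v)\dm\le\int f(b,v)v\dm\le C\|v\|^{p+1}+\frac{\|v\|^2}{4(p+1)}\le\frac{\|v\|^2}{p+1}\qquad\text{if }\|v\|\le\kappa_0 .
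\end{equation}

Let $\eta(b)$ be a $K$-invariant cut-off function, equal to $1$ on $T_\rho$ and supported in $T_{2\rho}$. For $U\in Y$, define $U^{\e,\tau}\in H_k$ by
\[
U^{\e,\tau}=\eta\,U\Big(\frac{t-\tau}\e,\frac{y'}\e,\zeta\Big),\qquad 0<\zeta<\pi .
\]
Then $\|U^{\e,\tau}\|\le C\|U\|_\tau$, and $\|U^{\e,\tau_\e}\|\to\|U\|_\tau$ if $\e\to0$ and $\tau_\e\to\tau$. Set
\[
\mathcal Z_\e(\tau)=\{(w_\tau)^{\e,\tau}:w\in\mathcal K\},\qquad P(v)=\int_{T_\rho\times(0,\pi)}\sgn(t-t_0)\,v^2\dm .
\]
Given a small $\kappa>0$, we call $\tau$ a \emph{centre} of $v$ if $\dist(v,\mathcal Z_\e(\tau))\le\kappa$.

\begin{Lem}\label{lemcentre}
There is $R>0$ such that the following hold for all small $\kappa$ and $\e$.
\begin{enumerate}
\item[(i)] If $\tau$ and $\tau'$ are centres of $v$ and $v'$, and $\|v-v'\|\le\kappa$, then $|\tau-\tau'|<R\e$.
\item[(ii)] If $\tau$ is a centre of $v$ and $\pm(\tau-t_0)\ge R\e$, then $\pm P(v)>0$.
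\end{enumerate}
\end{Lem}

\begin{proof}
Since $\mathcal K$ is compact, there are $c,R>0$ with the following property. For small $\e$, each $Z\in\mathcal Z_\e(\tau)$ has $c\le\int Z^2\dm\le1/c$, and at least nine tenths of this integral comes from $T_\rho\cap\{|t-\tau|<R\e/2\}$.

By \eqref{poin}, the sets $\mathcal Z_\e(\tau)$ and $\mathcal Z_\e(\tau')$ are therefore at distance at least some $c'>0$ when $|\tau-\tau'|\ge R\e$. This gives (i) if $3\kappa<c'$. In case (ii), take $Z\in\mathcal Z_\e(\tau)$ with $\|v-Z\|\le\kappa$. Then $\pm P(Z)\ge 4c/5$ and $|P(v)-P(Z)|\le C\kappa$.
\end{proof}

Next we record a decomposition. Suppose that $\e\to0$ along a sequence and that $v_\e$ has a centre $\tau_\e\to\tau$. Along a subsequence, $v_\e(\tau_\e+\e y_1,\e y',\zeta)$ converges to some $U\in Y$, weakly in $H^1$ and strongly in $L^2$ on bounded sets. Put
\[
\varphi_\e=v_\e-U^{\e,\tau_\e}.
\]
For every $V\in Y$ we have
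\begin{equation}\label{orth}
\langle\varphi_\e,V^{\e,\tau_\e}\rangle\to0,\qquad\int|\varphi_\e|\,|V^{\e,\tau_\e}|\dm\to0 .
\end{equation}
This is clear when $V$ has bounded support, and follows in general by density. Using the compactness of $\mathcal K$, we obtain some $w\in\mathcal K$ such that, along a subsequence,
\begin{equation}\label{split}
\|v_\e\|^2=\|U\|_\tau^2+\|\varphi_\e\|^2+o(1),\qquad\|U-w_\tau\|_\tau^2+\|\varphi_\e\|^2\le\kappa^2+o(1).
\end{equation}
We always take $\kappa<\kappa_0$, so that \eqref{small} applies to $\varphi_\e$.

\begin{Lem}\label{lemlower}
If $v_\e$ has a centre $\tau_\e\to t_0$ and $\|v_\e\|^2=\sigma e(t_0)$, then $\liminf J_\e(v_\e)\ge e(t_0)$.
\end{Lem}

\begin{proof}
Since $f$ is Lipschitz, $|F(b,v+v')-F(b,v)-F(b,v')|\le C|v||v'|$. By \eqref{split}, inequality \eqref{sob} applies to $U$. Hence \eqref{orth} and \eqref{small} give
\[
\int F(b,v_\e)\dm\le\frac{\|U\|_{t_0}^2+\|\varphi_\e\|^2}{p+1}+o(1)=\frac{\sigma e(t_0)}{p+1}+o(1).
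\]
The claim follows from $\frac12-\frac1{p+1}=\frac1\sigma$.
\end{proof}

\begin{Prop}\label{propcomp}
For every small $\kappa>0$ there is $\delta_0\in(0,\rho/6)$ with the following property. Suppose that $\e\to0$, that $v_\e$ has a centre $\tau_\e\to\tau$ with $|\tau-t_0|\le2\delta_0$, and that
\[
J_\e(v_\e)\le e(t_0)+o(1),\qquad\|\nabla J_\e(v_\e)\|\to0 .
\]
Then, along a subsequence:
\begin{enumerate}
\item[(i)] $\|v_\e-U^{\e,\tau_\e}\|\to0$, where $U$ is a nontrivial critical point of $I_\tau$ with $|U|\le M-1$ and $I_\tau(U)\le e(t_0)$;
\item[(ii)] $\dist(v_\e,\mathcal Z_\e(\tau'_\e))\le\kappa/4$ for some $\tau'_\e=\tau_\e+O(\e)$;
\item[(iii)] if moreover $\|\nabla J_\e(v_\e)\|=o(\e)$, then $\tau=t_0$.
\end{enumerate}
\end{Prop}

\begin{proof}
{\bf Step 1.} By \eqref{orth}, the Lipschitz continuity of $f$ and \eqref{small},
\[
o(1)=J_\e'(v_\e)\varphi_\e=\|\varphi_\e\|^2-\int f(b,\varphi_\e)\varphi_\e\dm+o(1)\ge\frac p{p+1}\|\varphi_\e\|^2+o(1).
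\]
Thus $\|\varphi_\e\|\to0$. Testing with $V^{\e,\tau_\e}$ for $V\in Y$, we find
\[
-\Delta_yU-q(\tau)U_{\zeta\zeta}=\min\{|U|,M\}^{p-1}U\quad\text{in }\Sigma .
\]
The function $w_\tau$ in \eqref{split} solves the same equation. So $U-w_\tau$ solves a linear Dirichlet problem with a potential bounded by $pM^{p-1}$, and local elliptic estimates give
\[
\|U-w_\tau\|_\infty\le C\|U-w_\tau\|_{L^2}\le C\kappa .
\]
For small $\kappa$ it follows that $U\ne0$ and $|U|\le M-1$. Hence $U$ is a critical point of $I_\tau$, and $I_\tau(U)=\lim J_\e(v_\e)\le e(t_0)$. This proves (i).

{\bf Step 2.} The solution of \eqref{slab} corresponding to $U$ has energy at most $Ee(t_0)/e(\tau)$, which is close to $E$ when $\delta_0$ is small. By Lemma \ref{lemb1}, we can choose $\delta_0$ so that
\[
\|U-w'_\tau(y_1-c,y',\zeta)\|_\tau\le\kappa/8
\]
for some $w'\in\mathcal K$ and $c\in\R$. Then (ii) holds with $\tau_\e'=\tau_\e+c\e$.

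{\bf Step 3.} We prove (iii) by a local Pohozaev identity. Let $\bar v=v_\e-\nabla J_\e(v_\e)$, so that $\|\bar v-v_\e\|=o(\e)$. By \eqref{grad} and \eqref{poin}, $\bar v\in H^2(\Sp^n)$ and
\[
-\e^2\Delta\bar v+\e^2\lambda\bar v-f(b,\bar v)=o(\e)\quad\text{in }L^2(\mathfrak m).
\]
We multiply by $\eta\,\partial_t\bar v$, whose norm in $L^2(\mathfrak m)$ is $O(1/\e)$. Put
\[
\mathcal L=\tfrac12\big(\e^2|\nabla_B\bar v|^2+q\bar v_\zeta^2+\e^2\lambda\bar v^2\big)-F(b,\bar v).
\]
On the support of $\eta$ the function $F$ does not depend on $b$, and $\partial_t$ is Killing. Integration by parts therefore yields
\[
\int\eta\Big(\frac{\partial_ta}a\,\mathcal L+\frac{\partial_tq}2\,\bar v_\zeta^2\Big)\dm
=\int\Big(\e^2(\nabla_B\bar v\cdot\nabla_B\eta)\,\partial_t\bar v-\mathcal L\,\partial_t\eta\Big)\dm+o(1).
\]
Since $\|\bar v-U^{\e,\tau_\e}\|\to0$ and $\nabla\eta=0$ on $T_\rho$, the right side tends to zero. By Lemma \ref{lemb2}, the left side tends to
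\[
\frac{a'(\tau)}{a(\tau)}I_\tau(U)+\frac{a(\tau)q'(\tau)}2\int_\Sigma U_\zeta^2
=\Big(\frac{a'(\tau)}{a(\tau)}+\frac\beta2\,\frac{q'(\tau)}{q(\tau)}\Big)I_\tau(U)=\frac{e'(\tau)}{e(\tau)}I_\tau(U).
\]
As $I_\tau(U)>0$, we get $e'(\tau)=0$, that is, $\tau=t_0$.
\end{proof}

\section{Proof of the existence result}

Fix $\kappa$ as in Section 2, and fix $w\in\mathcal K$. Choose $\alpha_0\in(0,1)$ so small that $\alpha_0\|(w_\tau)^{\e,\tau}\|\le\kappa/4$ for all $\tau$ and all small $\e$. Then choose $\delta\in(0,\delta_0)$ such that
\begin{equation}\label{delta}
(1+\alpha_0)^2e(\tau)>e(t_0)\qquad\text{for }|\tau-t_0|\le\delta .
\end{equation}
On the rectangle $Q=[1-\alpha_0,1+\alpha_0]\times[t_0-\delta,t_0+\delta]$ define
\[
\Phi(\alpha,\tau)=\alpha\,(w_\tau)^{\e,\tau},\qquad c_\e=\max_QJ_\e\circ\Phi .
\]
Uniformly on $Q$, we have $J_\e(\Phi(\alpha,\tau))\to I_\tau(\alpha w_\tau)$. This limit is at most $e(t_0)$, with equality only at $(1,t_0)$. Hence, for some $\theta_0>0$ and all small $\e$,
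\begin{equation}\label{bdry}
c_\e\to e(t_0),\qquad\max_{\partial Q}J_\e\circ\Phi\le e(t_0)-\theta_0 .
\end{equation}
For $i=2,3$, let $D_i(v)$ be the distance from $v$ to the compact set $\bigcup_{|\tau-t_0|\le i\delta}\mathcal Z_\e(\tau)$. Put
\[
\mathcal N_\e=\{v\in H_k:\ D_2(v)\le\kappa,\ J_\e(v)\le c_\e\}.
\]

Parts (ii) and (iii) of Proposition \ref{propcomp} imply, by contradiction, that there is $c>0$ such that for small $\e$ and $v\in\mathcal N_\e$,
\begin{align}
\|\nabla J_\e(v)\|&\ge c&&\text{if }D_3(v)\ge\kappa/2,\label{g1}\\
\|\nabla J_\e(v)\|&\ge c\,\e&&\text{if $v$ has a centre $\tau$ with }\delta\le|\tau-t_0|\le2\delta .\label{g2}
\end{align}
Consider the unit speed flow
\begin{equation}\label{flow}
\frac{dv}{d\ell}=-\frac{\nabla J_\e(v)}{\|\nabla J_\e(v)\|},\qquad v(0)\in\Phi(Q).
\end{equation}
The bound \eqref{g2} is weak, but it is compensated by the length, of order $1/\e$, which is needed to move the centre.

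\begin{Prop}\label{propflow}
There is $\theta_1>0$, independent of small $\e$, such that a solution of \eqref{flow} satisfies $D_2(v)<\kappa$ as long as $J_\e(v)\ge c_\e-\theta_1$.
\end{Prop}

\begin{proof}
We have $D_3(v(0))\le D_2(v(0))\le\kappa/4$. Let $L$ be the first time at which $D_2(v(L))=\kappa$. Then $v(\ell)\in\mathcal N_\e$ for $\ell\le L$. It suffices to bound the loss of energy on $[0,L]$ from below, uniformly in $\e$.

Suppose first that $D_3(v(L))=\kappa$. Since $D_3$ is $1$-Lipschitz, we have $L\ge\kappa/2$, and \eqref{g1} holds on $[L-\kappa/2,L]$. The loss is at least $c\kappa/2$.

Otherwise $D_3(v(L))<\kappa=D_2(v(L))$, so $v(L)$ has a centre $\tau$ with $|\tau-t_0|>2\delta$. Let $i_0=\lfloor\delta/(R\e)\rfloor$. Applying Lemma \ref{lemcentre}(i) at most $i_0$ times, we see that for $\ell\geq0$ with $L-i_0\kappa\le\ell\le L$, every centre of $v(\ell)$ is at distance more than $\delta$ from $t_0$. But $v(0)$ has a centre within $\delta$ of $t_0$. Thus $L>i_0\kappa$, and \eqref{g2} holds on $[L-i_0\kappa,L]$. The loss is at least $c\e i_0\kappa\ge c\kappa\delta/(2R)$.
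\end{proof}

\begin{Prop}\label{propcrit}
For all small $\e$, the functional $J_\e$ has a critical point in $\mathcal N_\e$.
\end{Prop}

\begin{proof}
Suppose that this fails along a sequence $\e\to0$. The set $\mathcal N_\e$ is closed and bounded, and $\nabla J_\e$ is a compact perturbation of the identity. So, for each such $\e$, $\|\nabla J_\e\|$ has a positive lower bound on $\mathcal N_\e$.

Let $\theta=\min\{\theta_0,\theta_1/2\}$. We move each point of $\Phi(Q)$ along \eqref{flow} until $J_\e\le e(t_0)-\theta$; points that already satisfy this inequality stay fixed. By Proposition \ref{propflow} and \eqref{bdry}, the trajectories remain in $\mathcal N_\e$. The stopping time is thus finite and depends continuously on the initial point. We obtain a continuous map $\Phi_1:Q\to\mathcal N_\e$ with
\[
J_\e\circ\Phi_1\le e(t_0)-\theta,\qquad\Phi_1=\Phi\ \text{ on }\partial Q .
\]

By \eqref{delta}, the function $\|\Phi_1\|^2-\sigma e(t_0)$ has the sign $\pm$ on the side $\alpha=1\pm\alpha_0$. By Lemma \ref{lemcentre}(ii), $P\circ\Phi_1$ has the sign $\pm$ on the side $\tau=t_0\pm\delta$. The Poincar\'e--Miranda theorem gives $v_\e\in\Phi_1(Q)$ with
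\[
\|v_\e\|^2=\sigma e(t_0),\qquad P(v_\e)=0 .
\]
By Lemma \ref{lemcentre}(ii) again, the centres of $v_\e$ tend to $t_0$. Now Lemma \ref{lemlower} contradicts $J_\e(v_\e)\le e(t_0)-\theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Let $v_\e$ be given by Proposition \ref{propcrit}. It is enough to prove the assertions along a subsequence of an arbitrary sequence $\e\to0$. By Proposition \ref{propcomp}, we may assume that $\|v_\e-U^{\e,\tau_\e}\|\to0$ and $\tau_\e\to t_0$. Here $|U|\le M-1$, and $I_{t_0}(U)=e(t_0)$ because $U$ is a nontrivial critical point.

We show that the truncation is inactive. Let $\gamma\in(0,1)$ satisfy $(2\gamma)^{p-1}\le\frac1{p+1}$. Over $T_{4\rho}$ and in the rescaled variables, $v_\e$ solves a uniformly elliptic linear equation with bounded coefficients, for all $\zeta\in\R$. By interior estimates, the rescaled functions converge to $U$ locally uniformly, and
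\[
|v_\e(b,\zeta)|^2\le C\int_{B_\e(b)\times(0,\pi)}v_\e^2\dm\qquad\text{for }b\in\overline{T_{3\rho}} .
\]
Consequently, for small $\e$, we have $|v_\e|\le M$ over $T_{3\rho}$, and $|v_\e|\le\gamma$ over the part of $\overline{T_{3\rho}}$ outside a ball of radius $O(\e)$ about $b(\tau_\e)$.

It remains to consider the open set
\[
\mathcal O=\{(z,x',x'')\in\Sp^n:\ z_1\cdots z_j\ne0,\ 0<\Theta<\pi/k,\ b\notin\overline{T_{3\rho}}\}.
\]
The function $\psi=\cos(\frac\zeta2-\frac\pi4)$ satisfies $\frac1{\sqrt2}\le\psi\le1$ and $-\e^2\Delta\psi=\frac q4\psi\ge\psi$ in $\mathcal O$. By symmetry and continuity, $v_\e$ vanishes where $\Theta\in\{0,\pi/k\}$ or $z_1\cdots z_j=0$. Hence $|v_\e|\le\gamma$ on $\partial\mathcal O$.

If $\sup_{\mathcal O}|v_\e|/\psi>2\gamma$, this supremum is attained at a point of $\mathcal O$, where, say, $v_\e>0$. At that point
\[
v_\e\le\frac{v_\e}\psi(-\e^2\Delta\psi)\le-\e^2\Delta v_\e\le\frac{v_\e}{p+1},
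\]
which is impossible. Thus $|v_\e|\le2\gamma$ in $\mathcal O$.

We conclude that $f(b,v_\e)=|v_\e|^{p-1}v_\e$ everywhere, so $v_\e$ solves \eqref{eqv}. The function $u_k=k^{2/(p-1)}v_\e$ is a nonzero element of $H_k$, so it changes sign. Since $\gamma$ can be taken arbitrarily small, the concentration statement follows. Finally,
\[
\int_{\Sp^n}|u_k|^{p+1}=Ck^{\sigma-d}\|v_\e\|^2=Ck^\beta(\sigma e(t_0)+o(1)).\qedhere
\]
\end{proof}

We now deduce the main result, using Theorem \ref{th3}, which is proved in Section 4.

\begin{proof}[\textbf{Proof of Theorem \ref{th1} and Corollary \ref{cor}}]
The condition $p<5$ means $\sigma>3$. Let $N_0=\lceil\frac{n+1}2\rceil$. If $\sigma>N_0$, then \eqref{iso} holds for the isoparametric family $\Sp^{N_0-1}\times\Sp^{n-N_0}$, and the result of \cite{FPP} quoted in Section 1 applies. So we may assume $\sigma\le N_0$, which gives $n\ge2\sigma-2>\sigma+1$. There are three cases.

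If $\sigma$ is not an integer, take $j=2$ and $d=\lfloor\sigma\rfloor-1\ge2$. Then $1<\beta<2$, $m=d-2\ge0$ and $l=n-\lfloor\sigma\rfloor\ge2$. Theorem \ref{th2} applies.

If $\sigma\ge5$ is an integer, take $j=3$ and $d=\sigma-2$. Then $\beta=2$, $m=\sigma-5\ge0$ and $l=n-\sigma\ge2$. Theorem \ref{th2} applies again.

If $\sigma=4$, then $p=3$ and $n\ge6$. In Theorem \ref{th3} we have $h=\lambda-\frac{5n-16}2$ for $l_1=1$, and $h=\lambda-(3n-10)$ for $l_1=2$. For $n\ge7$ both choices are allowed, and at least one of them has $h\neq0$. For $n=6$ we have $h=\lambda-7$. This proves Theorem \ref{th1}.

For the corollary, $v$ is a solution exactly when $u$ solves \eqref{eq} with $n=N-1$ and $\lambda=\frac2{p-1}(N-2-\frac2{p-1})>0$. If $p=3$ and $n\ge6$, then $\lambda=n-2<\frac{5n-16}2$. So the solutions change sign in this case too.
\end{proof}

\section{The cubic equation}

\subsection{The four-dimensional quotient}
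The notation of this section is independent of Sections 2 and 3. Write $\R^{n+1}=\C^2\times\R^{l_1}\times\R^{l_2}$, where $l_2=n-3-l_1\ge2$. Let $s_2=|x''|$. Let $s_1=x'\in\R$ if $l_1=1$, and $s_1=|x'|$ if $l_1=2$. Denote by $B\subset\Sp^3$ the interior of the range of $b=(r_1,r_2,s_1,s_2)$. Then \eqref{red} holds with
\[
a=r_1r_2s_1^{l_1-1}s_2^{l_2-1},\qquad q=r_1^{-2}+r_2^{-2},\qquad\Theta=\arg(z_1z_2).
\]
On $\mathcal M=B\times(\R/2\pi\mathbb Z)$ we consider the metric and the weight
\[
g=g_B+q^{-1}d\Theta^2,\qquad\omega=a\sqrt q=\varrho\,s_1^{l_1-1}s_2^{l_2-1},\qquad\text{where }\varrho=|z|.
\]
For $u=u(b,\Theta)$ we have $\Delta u=\omega^{-1}\operatorname{div}_g(\omega\nabla u)$. Therefore
\begin{equation}\label{conj}
(-\Delta+\lambda)(\omega^{-1/2}u)=\omega^{-1/2}(-\Delta_g+h_1)u,\qquad h_1=\lambda+\frac{\Delta_g\sqrt\omega}{\sqrt\omega}.
\end{equation}
Let $\Gamma=B\cap\{r_1=r_2\}$. This is an open part of a unit two-sphere, with coordinates $(\varrho,s_1,s_2)$. Let $D=n-4$, and let $\tau_0\in\Gamma$ be the point where $(\varrho^2,s_1^2,s_2^2)=(1,l_1-1,l_2-1)/D$.

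\begin{Lem}\label{lemgeo}
The point $\tau_0$ is critical for $\omega$, and it is a non-degenerate maximum of $\omega|_\Gamma$. If $R_g$ denotes the scalar curvature of $g$, then $h_1-R_g/6=h$ at $\tau_0$.
\end{Lem}

\begin{proof}
Write $(r_1,r_2)=\varrho(\cos\alpha,\sin\alpha)$. Then
\[
g=g_\Gamma+\varrho^2\big(d\alpha^2+\tfrac14\sin^2(2\alpha)\,d\Theta^2\big).
\]
This is a warped product over $\Gamma$ whose fibre is a sphere of radius $1/2$ without its poles. Since $\Delta_\Gamma\varrho=-2\varrho$ and $|\nabla\varrho|^2=1-\varrho^2$,
\[
R_g=2+\frac8{\varrho^2}-4\frac{\Delta_\Gamma\varrho}\varrho-2\frac{|\nabla\varrho|^2}{\varrho^2}=12+\frac6{\varrho^2}.
\]
The function $\omega$ is constant on the fibres. At $\tau_0$, the Euclidean gradient of $\log\omega$ in the variables $(\varrho,s_1,s_2)$ is $D$ times the position vector. So $\tau_0$ is critical, and the Hessian of $\log\omega$ on $\Gamma$ is the restriction of the Euclidean Hessian minus $Dg_\Gamma$. Its eigenvalues are $-2D$ and $-l_1D$. Thus, at $\tau_0$,
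\[
h_1-\frac{R_g}6=\lambda-\frac{(l_1+2)D}2-2-D=h.\qedhere
\]
\end{proof}

Let $\varsigma=\sgn h$. Let $X$ be the space of functions $u=u(b,\Theta)\in H^1(\Sp^n)$ which are symmetric in $r_1,r_2$, are even in $\Theta$, and satisfy $u(b,\Theta+\frac\pi k)=\varsigma u(b,\Theta)$. Integrals without an indicated domain or measure are taken over $\mathcal M$ with respect to $\omega\,dv_g$. We set $\|u\|^2=\int(|\nabla u|^2+\lambda u^2)$.

Let $\chi(b)\in[0,1]$ be a cut-off function, symmetric in $r_1,r_2$, compactly supported in $B$, and equal to $1$ on a small ball $B_{4\rho}(\tau_0)$. Let $f_0$ be smooth and odd, with $f_0(u)=u^3$ for $|u|\le1$, with $0\le f_0'(u)\le3u^2$, and with $f_0'$, $f_0''$ bounded. Put
\[
f(b,u)=\chi u^3+(1-\chi)f_0(u),\qquad J(u)=\frac12\|u\|^2-\int\!\!\int_0^uf(b,\cdot).
\]
By the four-dimensional Sobolev inequality over the support of $\chi$, we have $J\in C^2(X)$. Averaging test functions over the symmetries shows that critical points of $J$ are weak solutions of $-\Delta u+\lambda u=f(b,u)$ on $\Sp^n$.

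In $\R^4$ let
\[
U_\mu(y)=\frac{\sqrt8\,\mu}{\mu^2+|y|^2},\qquad Z^0=\mu\,\partial_\mu U_\mu,\qquad Z^\nu=\mu\,\partial_{y_\nu}U_\mu\quad(1\le\nu\le4).
\]
Then $-\Delta U_\mu=U_\mu^3$ and $|Z^\nu|\le U_\mu$. The solutions of $-\Delta Z=3U_\mu^2Z$ in $D^{1,2}(\R^4)$ are the linear combinations of $Z^0,\dots,Z^4$, see \cite{BE}.

Define
\[
A=\sum_{i\ge1}\frac{\varsigma^i}{i^2}\in\Big\{\frac{\pi^2}6,-\frac{\pi^2}{12}\Big\},\qquad t_*=\frac{4q(\tau_0)A}{\pi^2h}>0 .
\]
Our parameters are $t\in[t_*/2,2t_*]$ and $\theta\in T_{\tau_0}\Gamma$ with $|\theta|\le1$. They determine
\[
\mu=e^{-tk^2},\qquad\tau=\exp_{\tau_0}(\sqrt\mu\,\theta)\in\Gamma,\qquad\xi_i=\Big(\tau,\frac{\pi i}k\Big)\in\mathcal M,\quad i\in\mathbb Z/2k\mathbb Z .
\]
At $\xi_0$ we take normal coordinates $y$, depending smoothly on $\tau$, with the first two axes tangent to $\Gamma$ and the fourth along $\partial_\Theta$. We carry them to $\xi_i$ by rotation in $\Theta$.

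Let $\eta$ be a radial cut-off function on $\R^4$, equal to $1$ for $|y|\le\rho$ and to $0$ for $|y|\ge2\rho$. For a function $\psi$ on $\R^4$ which is even in $y_3$ and in $y_4$, set
\[
[\psi]_i=\Big(\frac{\omega(\tau)}\omega\Big)^{1/2}\eta(y)\psi(y)\ \text{ near }\xi_i,\qquad[\psi]=\sum_i\varsigma^i[\psi]_i\in X .
\]
The approximate solution is $W=[U_\mu]$. All estimates below are uniform in $(t,\theta)$.

\subsection{Finite-dimensional reduction}
Let $\mathcal E$ be the orthogonal complement of $[Z^0],[Z^1],[Z^2]$ in $X$. Note that $J''(W)(\varphi,\psi)=\langle\varphi,\psi\rangle-3\int W^2\varphi\psi$.

\begin{Lem}\label{lemlin}
For large $k$, the self-adjoint operator on $\mathcal E$ defined by $J''(W)$ is invertible, and the norm of its inverse is bounded independently of $k$.
\end{Lem}

\begin{proof}
Otherwise there are $k\to\infty$ and $\varphi\in\mathcal E$ with $\|\varphi\|^2=2k$ and
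\begin{equation}\label{lin}
J''(W)(\varphi,\psi)=o(\sqrt k)\,\|\psi\|\qquad\text{for all }\psi\in\mathcal E .
\end{equation}
By Lemma \ref{lema1}, $\|J''(W)[Z^\nu]\|=O(k\mu)$, and the Gram matrix of the three functions $k^{-1/2}[Z^\nu]$ tends to a positive diagonal matrix. Hence \eqref{lin} holds for all $\psi\in X$.

Let $\Omega_i=\{|\Theta-\frac{\pi i}k|\le\frac\pi{2k}\}$. By symmetry, $\int_{\Omega_0}(|\nabla\varphi|^2+\lambda\varphi^2)=1$. The set $\Omega_0$ contains a ball $\mathcal B$ of radius $c/k$ about $\xi_0$. The mean value $\bar\varphi$ of $\varphi$ on $\mathcal B$ is $O(k^2)$, and $\|\varphi-\bar\varphi\|_{L^4(\mathcal B)}\le C$ by the Sobolev--Poincar\'e inequality. So, along a subsequence, $\mu(\varphi(\mu y)-\bar\varphi)$ converges weakly in $H^1_{loc}(\R^4)$ to some $\varphi_\infty\in D^{1,2}(\R^4)$, which is even in $y_3$ and in $y_4$.

We also have
\[
\bar\varphi^2\int_{\mathcal B}W^2\to0,\qquad |W|+|[Z^\nu]|\le Ck^2\mu\ \text{ on }\Omega_0\setminus\mathcal B .
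\]
Thus $\bar\varphi$ and $\Omega_0\setminus\mathcal B$ do not contribute to the limits that follow.

Testing \eqref{lin} with $[\mu^{-1}\psi(\cdot/\mu)]$, where $\psi\in C_c^\infty(\R^4)$ is even in $y_3$ and $y_4$, gives $-\Delta\varphi_\infty=3U_1^2\varphi_\infty$. Since $\varphi\in\mathcal E$,
\[
3\int W^2[Z^\nu]\varphi=-J''(W)([Z^\nu],\varphi)=o(1),\qquad\nu=0,1,2 .
\]
In the limit this says that $\varphi_\infty$ is orthogonal to $Z^0,Z^1,Z^2$ (taken at $\mu=1$) with respect to the weight $U_1^2$. By evenness it has no component along $Z^3$ or $Z^4$. Hence $\varphi_\infty=0$, and so $\int_{\Omega_0}W^2\varphi^2\to0$. Taking $\psi=\varphi$ in \eqref{lin}, we arrive at the contradiction $2k=o(k)$.
\end{proof}

\begin{Prop}\label{propred}
For large $k$ there is $\varphi=\varphi(t,\theta)\in\mathcal E$, depending continuously on $(t,\theta)$, such that $J'(W+\varphi)$ vanishes on $\mathcal E$ and $\|\varphi\|\le Ck\mu$.
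\end{Prop}

\begin{proof}
Let $\mathcal R(\varphi)=J'(W+\varphi)-J'(W)-J''(W)\varphi$, and let $\gamma=\frac4{n-2}\le1$. We have $|f_0'(u)|\le C|u|^\gamma$, and $W=0$ wherever $\chi<1$. We use the Sobolev inequality in dimension $4$ for the cubic part of $f$, and in dimension $n$ for the other part. Since $\|W\|_{L^4}\le Ck^{1/4}$, we get
\[
\|\mathcal R(\varphi)-\mathcal R(\varphi')\|\le Ck^{1/4}(\|\varphi\|+\|\varphi'\|)^\gamma\|\varphi-\varphi'\|\qquad\text{for }\|\varphi\|,\|\varphi'\|\le1 .
\]
Also $\|J'(W)\|\le Ck\mu$ by Lemma \ref{lema1}, and $\mu$ decays faster than every power of $k$. Lemma \ref{lemlin} and the contraction principle with parameters give the result.
\end{proof}

\subsection{Existence of the rings}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Let $u=W+\varphi$. This is a critical point of $J$ as soon as $J'(u)[Z^\nu]=0$ for $\nu=0,1,2$. Since $\chi=1$ on the support of $[Z^\nu]$, Lemma \ref{lema1} gives
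\begin{align*}
J'(u)[Z^\nu]&=J'(W)[Z^\nu]+J''(W)([Z^\nu],\varphi)-\int(3W\varphi^2+\varphi^3)[Z^\nu]\\
&=J'(W)[Z^\nu]+O(k^{5/2}\mu^2).
\end{align*}
By Proposition \ref{propa2}, the continuous map
\[
(t,\theta)\mapsto\Big(\frac{J'(u)[Z^0]}{k^3\mu^2},\ \frac{J'(u)[Z^1]}{k\mu^{3/2}},\ \frac{J'(u)[Z^2]}{k\mu^{3/2}}\Big)
\]
converges uniformly to
\[
\big(c_1h(t-t_*),\ -c_2\nabla^2_\Gamma\log\omega(\tau_0)\,\theta\big),\qquad c_1,c_2>0 .
\]
By Lemma \ref{lemgeo}, this is an invertible affine map vanishing at the interior point $(t_*,0)$. By the Brouwer degree, for large $k$ we can choose $(t,\theta)$ so that $J'(u)=0$.

Next we remove the truncation. On $\mathcal M$, the function $u$ solves a four-dimensional equation of critical growth, so it is smooth there by \cite{BK}. Over the complement of $B_{3\rho}(\tau_0)$ we have $u=\varphi\to0$ in $H^1$. There the potential $f(b,u)/u$ lies in $[0,u^2]$, so it tends to zero in $L^2$ on compact subsets of $\mathcal M$. The Brezis--Kato iteration then gives $u\to0$ uniformly on compact subsets of $\mathcal M\cap\{b\notin\overline{B_{3\rho}(\tau_0)}\}$.

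It follows that $f(b,u)/u$ is uniformly bounded on a fixed neighbourhood in $\Sp^n$ of the closure of $\{\chi<1\}$. Local estimates in dimension $n$ show that $u\to0$ uniformly on $\{\chi<1\}$. Hence $f(b,u)=u^3$ for large $k$, and $u$ is a smooth solution of \eqref{eq}. Moreover
\[
\int u^4=2k\Big(\omega(\tau_0)\int_{\R^4}U_1^4+o(1)\Big).
\]

If $h<0$, then $u$ changes sign by the definition of $X$. If $h>0$, then $W\ge0$, so the negative part of $u$ satisfies $u_-\le|\varphi|$. Testing the equation with $u_-$ gives $\|u_-\|^2\le C\|\varphi\|^\gamma\|u_-\|^2$. Thus $u_-=0$, and $u>0$ by the strong maximum principle.
\end{proof}

\appendix

\section{Expansions for the ring of bubbles}

We use the notation of Section 4 and write $U=U_\mu$. The symbol $k^C$ stands for a fixed power of $k$. Note that $|\log\mu|\le Ck^2$.

\begin{Lem}\label{lema1}
For $\nu,\nu'\in\{0,1,2\}$ there are constants $c_\nu>0$ such that
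\begin{gather*}
\|J'(W)\|+\|J''(W)[Z^\nu]\|\le Ck\mu,\qquad\|W\|_{L^4}+\|[Z^\nu]\|_{L^4}\le Ck^{1/4},\\
\langle[Z^\nu],[Z^{\nu'}]\rangle=k(c_\nu\delta_{\nu\nu'}+o(1)).
\end{gather*}
\end{Lem}

\begin{proof}
By \eqref{conj}, we have $(-\Delta+\lambda)[U]_i-[U]_i^3=(\omega(\tau)/\omega)^{1/2}G$ in the coordinates at $\xi_i$, where
\[
G=(-\Delta_g+h_1)(\eta U)-\frac{\omega(\tau)}\omega\,\eta^3U^3 .
\]
In normal coordinates, $\sqrt{\det g}=1-\frac16\operatorname{Ric}(y,y)+O(|y|^3)$. Since $U$ is radial, we obtain for $|y|\le2\rho$
\begin{equation}\label{G}
G=\eta\Big(h_1(\tau)U+\frac{\operatorname{Ric}(y,y)}{3|y|}U'+(\nabla\log\omega(\tau)\cdot y)\,U^3\Big)+O\big(|y|U+|y|^2U^3\big).
\end{equation}
As $|\nabla\omega(\tau)|\le C\sqrt\mu$, it follows that
\begin{equation}\label{Gb}
|G|\le C\big(U+\sqrt\mu\,|y|U^3\big),\qquad\|G\|_{L^{4/3}}\le C\mu .
\end{equation}
The same bounds hold for $(-\Delta+\lambda-3[U]_i^2)[Z^\nu]_i$. Indeed, the metric is Euclidean up to $O(|y|^2)$, and $|\partial^\alpha Z^\nu|\le C(\mu+|y|)^{-|\alpha|}U$.

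On $\Omega_0$ write $W=[U]_0+S$. For $0<|i|\le k$, the points of $\Omega_0$ in the support of $[U]_i$ are at distance at least $c|i|/k$ from $\xi_i$. Hence
\begin{equation}\label{S}
\sum_{i\ne0}[U]_i\le Ck^2\mu,\qquad|\nabla S|\le Ck^3\mu\qquad\text{on }\Omega_0 .
\end{equation}
Therefore the interaction term $H=W^3-\sum_i\varsigma^i[U]_i^3$ satisfies
\begin{equation}\label{H}
H=3[U]_0^2S+O\big(k^C(\mu^2[U]_0+\mu^3)\big)\qquad\text{on }\Omega_0 .
\end{equation}
Since $\|U^2\|_{L^{4/3}(\R^4)}=C\mu$, symmetry gives $\|H\|_{L^{4/3}}\le k^C\mu^2$. The same argument applies to $W^2[Z^\nu]-\sum_i\varsigma^i[U]_i^2[Z^\nu]_i$.

Summing \eqref{Gb} over the $2k$ bubbles proves the first estimate. The second follows from \eqref{S}. For the third, write
\[
\langle[Z^\nu],[Z^{\nu'}]\rangle=J''(W)([Z^\nu],[Z^{\nu'}])+6k\int_{\Omega_0}W^2[Z^\nu][Z^{\nu'}],
\]
and use the first estimate together with \eqref{S}.
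\end{proof}

\begin{Prop}\label{propa2}
We have
\begin{align*}
J'(W)[Z^0]&=2k\,\omega(\tau)\mu^2\big(16\pi^2h\,|\log\mu|-64\,q(\tau_0)Ak^2+o(k^2)\big),\\
J'(W)[Z^\nu]&=-\frac{k\mu}2\,\omega(\tau)\,\partial_{y_\nu}\log\omega(\tau)\int_{\R^4}U_1^4+O(k^C\mu^2),\qquad\nu=1,2 .
\end{align*}
\end{Prop}

\begin{proof}
For $i\ne0$ we have $\int[U]_i[U]_0\le C\mu^2\log k$. By \eqref{S}, the second term in the pointwise bound \eqref{Gb} at $\xi_i$ contributes $O(k^C\mu^3)$ when integrated against $[U]_0$. So, by symmetry,
\begin{equation}\label{pair}
\frac1{2k}J'(W)[Z^\nu]=\omega(\tau)\int G\eta Z^\nu\,dv_g-\int H[Z^\nu]_0+O(\mu^2k\log k).
\end{equation}

We begin with the first term. The remainder in \eqref{G} contributes $O(\mu^2)$. Let $\nu=0$. The third term in \eqref{G} is odd in $y$, so it also contributes $O(\mu^2)$. The first two terms contribute $O(\mu^2)$ on $|y|\le\mu$. For $|y|\ge\mu$, up to factors $1+O(\mu^2/|y|^2)$,
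\[
U=Z^0=\frac{\sqrt8\,\mu}{|y|^2},\qquad U'=-\frac{2\sqrt8\,\mu}{|y|^3}.
\]
The mean of $\operatorname{Ric}(y,y)$ over the unit sphere is $R_g/4$, and $|\Sp^3|=2\pi^2$. By Lemma \ref{lemgeo},
\[
\int G\eta Z^0\,dv_g=16\pi^2\Big(h_1-\frac{R_g}6\Big)(\tau)\,\mu^2|\log\mu|+O(\mu^2)=16\pi^2h\,\mu^2|\log\mu|+O(\mu^2).
\]
For $\nu=1,2$, the first two terms of \eqref{G} contribute $O(\mu^2|\log\mu|)$. Integrating the third by parts, we get
\[
\int G\eta Z^\nu\,dv_g=-\frac\mu4\,\partial_{y_\nu}\log\omega(\tau)\int_{\R^4}U_1^4+O(\mu^2|\log\mu|).
\]

We turn to the interaction. By \eqref{S}, \eqref{H} and $\int_{\R^4}|y|U^3=C\mu^2$,
\[
\int H[Z^\nu]_0=3\omega(\tau)S(\xi_0)\int_{\R^4}U^2Z^\nu+O(k^C\mu^3).
\]
The last integral vanishes for $\nu=1,2$, while
\[
3\int_{\R^4}U^2Z^0=\mu\,\partial_\mu\int_{\R^4}U^3=4\sqrt8\,\pi^2\mu .
\]
The circle through the points $\xi_i$ has speed $q(\tau)^{-1/2}$ and bounded curvature. Hence, for $0<|i|\le ck$,
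\[
\dist_g(\xi_0,\xi_i)^{-2}=\frac{q(\tau)k^2}{\pi^2i^2}+O(1).
\]
Each of the other bubbles is $O(\mu)$ at $\xi_0$. Therefore
\[
S(\xi_0)=\sqrt8\,\mu\Big(\frac{2q(\tau_0)A}{\pi^2}k^2+O(k)\Big),
\]
and so $\int H[Z^0]_0=\omega(\tau)\mu^2\big(64q(\tau_0)Ak^2+O(k)\big)$. Inserting these expansions into \eqref{pair} completes the proof.
\end{proof}

\section{Some facts on the slab problem}

Here we use the notation of Section 2.

\begin{Lem}\label{lemb1}
The set $\mathcal K$ is nonempty, compact in $Y$ and bounded in $L^\infty$. If $w^i\in Y$ are nontrivial solutions of \eqref{slab} whose energies tend to $E$, then a subsequence converges to an element of $\mathcal K$ after translations in $y_1$.
\end{Lem}

\begin{proof}
The radial ground state of Lemma \ref{lemlions} belongs to $\mathcal K$. The $L^\infty$ bound follows from the subcritical bootstrap.

After normalization, $(w^i)$ is a minimizing sequence. So a subsequence of $w^i(\cdot+y^i)$ converges to a ground state, for suitable $y^i\in\R^d$. In particular, more than half of $\int(w^i)^2$ is carried by the points at bounded distance from $y^i$. By $K$-invariance the same is true of $gy^i$ for each $g\in K$. Hence $|gy^i-y^i|\le C$ for all $g\in K$.

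Averaging over $K$, which fixes only $y'=0$, shows that the $y'$-component of $y^i$ is bounded. We may therefore take it to be zero. The limit is then a ground state in $Y$, and a further translation in $y_1$ puts it in $\mathcal K$.

If $w^i\in\mathcal K$, then the condition $\int\sgn(y_1)(w^i)^2=0$ also bounds $y_1^i$. This proves compactness.
\end{proof}

\begin{Lem}\label{lemb2}
Every bounded critical point $U$ of $I_\tau$ satisfies $a(\tau)q(\tau)\int_\Sigma U_\zeta^2=\beta I_\tau(U)$.
\end{Lem}

\begin{proof}
Multiply the equation by $\phi(y/R)\,y\cdot\nabla_yU$, where $\phi$ is a cut-off function equal to $1$ near the origin, and let $R\to\infty$. There are no boundary terms, because the vector field is tangent to $\partial\Sigma$. We obtain
\[
a(\tau)\int_\Sigma|\nabla_yU|^2=d\,I_\tau(U).
\]
Testing the equation with $U$ gives $\|U\|_\tau^2=\sigma I_\tau(U)$. Subtracting the two identities proves the claim, since $\beta=\sigma-d$.
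\end{proof}

\end{document}
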